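# Repairing interpolation for the Bernays–Schönfinkel–Ramsey class and for local theory extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a decidable logic can be given interpolation, by adding symbols, without becoming undecidable. For the Bernays–Schönfinkel–Ramsey class, in the Boolean closed form used in verification, we show that this cannot be done inside first-order logic or fixpoint logic. We then show that it can be done with choice functions whose axioms involve counting. The construction works over every base structure with a decidable theory. It also yields decidable extensions with ground interpolation for monotone, Lipschitz and convex functions over arithmetic. In contrast, we exhibit a local extension of Presburger arithmetic which has no such extension in any signature.

## 1 Introduction

Verification by interpolation needs three things from a logic. Inconsistent pairs of formulae must have interpolants. These must be open to conjunction and negation, since they serve as candidate invariants. Finally, the resulting formulae must be decidable. Sofronie-Stokkermans [18] met these demands for local theory extensions whose base theory is convex and $P$-interpolating and whose axioms have a special shape. Many other decidable theories have no ground interpolants.

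Sometimes new symbols help. Arrays, for example, acquire ground interpolation once a function $\mathsf{diff}$ chooses an index at which two arrays differ [5]. We call a conservative extension with decidable ground satisfiability and ground interpolation a *repair*. Our question is which theories have one.

The central case is the Bernays–Schönfinkel–Ramsey class, also called effectively propositional logic (EPR). We use it in its Boolean closed form: Boolean combinations of universal sentences with equality, relation symbols and constants. Our results are the following.

* **EPR cannot be repaired inside first-order logic.** For one fixed pair of universal sentences, every first-order interpolant, and every interpolant in fixpoint logic, leads to undecidability (Theorem 4.1).
* **EPR nevertheless has a repair.** This is our main result (Theorem 6.1). It holds also when the universal sentences mention functions with values in an arbitrary decidable base structure. Interpolants are computable, including for formulae which already contain the new symbols.
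* **Arithmetic with monotone, Lipschitz or convex functions has a repair** (Theorem 7.3). If functions are read as finite partial functions, the method applies to every local extension by finitely many flat clauses (Corollary 7.2).
* **Some local extension of Presburger arithmetic has no repair at all** (Theorem 4.3).

Drews and Albarghouti [7] showed that this form of EPR lacks interpolation. Hoenicke and Schindler [11] showed the same for the array property fragment. They concluded that a more expressive fragment is needed, and observed that the candidates they considered are undecidable or not closed under conjunction. Repairs are known for particular theories of arrays and lists [5, 9, 20]. Recently Raya and Ringeissen [16] treated pointwise array properties, which have one quantified index. We allow any number of quantifiers and any arity. The criteria in [19, 20] recognize when a given supply of shared terms suffices, whereas we construct such a supply. Ten Cate and Comer [6] proved, under closure assumptions, that the two-variable and fluted fragments have no decidable extension with interpolation. Those fragments already contain quantifier alternation, while ours does not.

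*Structure of the paper.* Section 2 gives two examples and Section 3 fixes notation. Section 4 contains the negative results. Section 5 develops a decidable class of certificates, on which the procedure of Section 6 rests. Applications follow in Section 7 and conclusions in Section 8. One proof, independent of the rest, is placed in the appendix.

## 2 Motivation

### 2.1 Verification of protocols

Let $R(x,y)$ mean that a message of node $x$ has reached node $y$. The formulae

$$A:\ \forall y\,R(c,y)\qquad\qquad B:\ \forall x\,\neg R(x,d)\tag{1}$$

are inconsistent and share only $R$. The obvious interpolants are $\exists x\forall y\,R(x,y)$ and $\forall y\exists x\,R(x,y)$. An invariant is used both positively and negatively, so either choice produces a $\forall\exists$ formula and leaves the decidable class.

### 2.2 Monotone functions

Let $f,g$ be monotone functions over linear rational arithmetic. This extension is local [18]. The formulae

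$$A:\ f(a)>0\wedge g(a)\le0\qquad\qquad B:\ f(b)\le0\wedge g(b)>0$$

are inconsistent, as one sees by comparing $a$ and $b$. They have no ground interpolant $I$. Indeed, when $f=g=0$, the formula $I$ reads the functions only at arguments below some $n$. Raising $f$ to $1$ on $[n,\infty)$ gives a model of $A$, and raising $g$ instead gives a model of $B$. Neither change affects $I$.

## 3 Preliminaries

### 3.1 Theories and interpolation

A theory is a nonempty class of many-sorted structures. Ground formulae may contain additional constants, which we identify with free variables. A theory has *ground interpolation* if for all ground $A,B$ with $A\wedge B\models\bot$ there is a ground $I$ with $A\models I$ and $I\wedge B\models\bot$, whose additional constants occur in both $A$ and $B$.

**Definition 3.1.** A *repair* of $\mathcal T$ is a theory $\mathcal T'$ in a larger computable signature, possibly with new sorts, such that:

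1. every model of $\mathcal T'$ is an expansion of a model of $\mathcal T$;
2. every ground formula satisfiable in $\mathcal T$ is satisfiable in $\mathcal T'$;
3. ground satisfiability in $\mathcal T'$ is decidable;
4. $\mathcal T'$ has ground interpolation.

### 3.2 Universal properties over a base structure

Fix a many-sorted *base structure* $M$ with a decidable first-order theory and with a sort $\{0,1\}$ whose elements are named. Its first-order formulae are the *base formulae*. We assume quantifier elimination, which can always be arranged by naming the definable relations. Examples are Presburger arithmetic, linear rational arithmetic and the ordered field of reals.

For a finite nonempty set $D$, the structure $M[D]$ has the sorts of $M$, the sort $D$ of *points*, and for each $k\ge1$ and base sort $s$ the sort of all *tables* $D^k\to M_s$ (compare [10]). Base elements count as tables of arity $0$. The entry of a table $a$ at $\bar v$ is written $a[\bar v]$.

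A *matrix* is a Boolean combination of equations between point variables and of base formulae applied to entries. A *universal property* has the form $\forall\bar v\,\psi$, where $\psi$ is a matrix and $\bar v$ is a possibly empty tuple of point variables. Equality of tables is an example. We regard each universal property as a predicate symbol applied to its free variables. The theory $\mathcal U(M)$ is the class of all $M[D]$.

For $M=\{0,1\}$, table constants are relation symbols and the ground formulae are those of EPR. Since EPR has the finite model property, the restriction to finite $D$ does not affect their satisfiability.

For a tuple $\bar x$ in $M[D]$ and $W\subseteq D$, we write $\bar x|W$ for its restriction to the domain consisting of $W$ and the points in $\bar x$. In set expressions, a tuple of points stands for the set of its entries.

### 3.3 Local theory extensions

Let $\mathcal K$ be a set of clauses over $M$ with new function symbols of positive arity. We assume that $\mathcal K$ is *flat*: all arguments of the new symbols are variables. A *weak partial model* interprets these symbols by partial functions on $M$, and satisfies each instance of $\mathcal K$ whose terms are all defined.

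We use two facts about locality [17, 18].

* In a local extension, a ground formula is satisfiable if it is true, with all its terms defined, in a weak partial model.
* Suppose that within each clause distinct extension terms share no variable and no extension term repeats a variable. If every weak partial model with finite domains extends to a total model, then the extension is local.

## 4 Limits of repair

### 4.1 First-order interpolants

**Theorem 4.1.** *Let $I(R)$ be a sentence of first-order logic or of least fixpoint logic which is an interpolant for (1). Then satisfiability is undecidable for conjunctions of universal sentences with renamed copies of $I$ and $\neg I$. The same holds if interpolation and satisfiability both refer to finite structures.*

*Proof.* A binary relation has the *$q$-extension property* if, over every set of at most $q$ elements, every atomic type of one further element is realized. There is a $q$ such that all finite structures with this property agree on $I$ [12]. The property is invariant under complementing and transposing the relation.

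Now $I$ entails $\forall x\exists y\,R(y,x)$, and $\neg I$ entails $\forall x\exists y\,\neg R(x,y)$. So there are $J\in\{I,\neg I\}$ and a literal $S(x,y)\in\{R(y,x),\neg R(x,y)\}$ such that:

* $J$ entails $\forall x\exists y\,S(x,y)$;
* $J$ holds in every finite structure in which $S$ has the $q$-extension property.

Consider sentences $\psi=\varphi\wedge\forall x\exists y\,E(x,y)$, where $\varphi$ is universal, relational and equality-free. The finitely satisfiable ones are recursively inseparable from the unsatisfiable ones. Indeed, this holds for relational equality-free sentences $\forall x\exists y\forall z\,\chi$ [4, Section 3.1], and one can take $\varphi=\forall xyz\,(E(x,y)\to\chi)$ with $E$ new.

We let each element simulate up to $r=q+1$ elements of a model of $\psi$. For $1\le i\le r$ introduce a unary symbol $C_i$ and a copy $R_i$ of $R$, with corresponding literal $S_i$. For each $k$-ary symbol $P$ of $\psi$ introduce $k$-ary symbols $P_{i_1\dots i_k}$. These describe a *simulated structure* on the pairs $(x,i)$ with $C_i(x)$. Let $\psi'$ be the conjunction of:

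1. $C_1(c)$;
2. the universal sentence stating that the simulated structure satisfies $\varphi$;
3. $\forall xy\,\big(C_i(x)\wedge S_i(x,y)\to\bigvee_j(C_j(y)\wedge E_{ij}(x,y))\big)$ for each $i$;
4. $J(R_i)$ for each $i$.

In any model of $\psi'$, the simulated structure satisfies $\psi$.

Conversely, let $\psi$ have a finite model with domain $F$, and choose $s:F\to F$ with $E(a,s(a))$ for all $a$. Take the domain $(F\cup\{*\})^r\times\{1,\dots,n\}$. Let $C_i(x)$ mean $x_i\ne*$, and pull back the relations along $(x,i)\mapsto x_i$. This gives 1, for a suitable $c$, and 2.

Call $(x,y)$ *$i$-admissible* if $x_i=*$ or $y_j=s(x_i)$ for some $j$. Put each such pair into $S_i$ independently with probability $1/2$. Then 3 holds.

Let $X$ have at most $q$ elements. There are at least $n-q$ elements $z\notin X$ with $z_i=*$ whose other $q$ coordinates include $s(x_i)$ for every $x\in X$ with $x_i\ne*$. For such $z$, the pairs $(z,z)$, $(z,x)$ and $(x,z)$ with $x\in X$ are all $i$-admissible. So these $z$ realize a prescribed type over $X$ independently, each with probability at least $2^{-2q-1}$. The number of sets and types is polynomial in $n$. For large $n$, therefore, all $S_i$ have the $q$-extension property with positive probability, and then 4 holds.

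A decision procedure for the sentences $\psi'$ would thus separate the two inseparable sets. ∎

**Corollary 4.2.** *A fragment of first-order or least fixpoint logic which contains the universal sentences, and is closed under conjunction, negation and renaming of relation symbols, cannot both be decidable and have Craig interpolation.*

### 4.2 Arbitrary signatures

For some theories no choice of new symbols helps.

**Theorem 4.3.** *There are a local extension $\mathcal T_1$ of Presburger arithmetic (with sorts for tuples), by one function symbol and finitely many clauses, and an inconsistent pair of ground formulae $A,B$, with the following property. If the models of $\mathcal T'$ are expansions of models of $\mathcal T_1$, and $A,B$ have a ground interpolant in $\mathcal T'$, then ground satisfiability in $\mathcal T'$ is undecidable.*

*Proof.* See Appendix A. ∎

## 5 Certificates and separation

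### 5.1 Main idea

View the relation $R$ in (1) as a game between rows and columns. By the minimax theorem, on a finite domain at least one of the following exists:

* a list of rows such that every column is related to at least half of them;
* a list of columns such that every row is unrelated to at least half of them.

The first list refutes $B$ and the second refutes $A$. A bit $h(R)$ which selects an available alternative is therefore an interpolant.

The difficulty is to decide formulae containing $h$, because the lists have unbounded length. Random sampling shortens a list [2, 14], but slightly lowers its success rate. We therefore demand a rate which *increases* with the length of the list. A long list then has enough slack to pay for being sampled.

### 5.2 Certified formulae

Put $t(n)=(n-n^{2/3})/5$. For $n\ge8$ we have $n/10\le t(n)\le n/5$.

**Definition 5.1.** Let $\psi$ be a matrix and $\bar w,\bar v$ tuples of point variables, with $\bar w$ nonempty. The *quorum property* $\mathsf Q\bar w\,\forall\bar v\,\psi$ holds if there is a list $\bar w_1,\dots,\bar w_n$, with $n\ge8$ and repetitions allowed, such that for every $\bar v$ at least $t(n)$ of its entries satisfy $\psi$.

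A *certified formula* $A(\bar x)$ has the form $\exists\bar y\,\Phi$, where $\bar y$ may have any sorts and $\Phi$ is a positive Boolean combination of universal and quorum properties.

Up to equivalence, certified formulae are closed under $\wedge$, $\vee$ and $\exists$. They include the negations of universal properties, hence all quantifier-free formulae of $\mathcal U(M)$. We may assume that $\bar y$ contains a point variable.

A *witness* for $A$ at $\bar x$ consists of values for $\bar y$ and valid lists for some of the quorum properties, such that $\Phi$ is true when the remaining quorum properties are counted as false. Its *support* is the sequence of values of the point variables in $\bar x,\bar y$, in a fixed order, followed by all points in the lists. Clearly:

> **(H)** A witness remains a witness when the domain is restricted to a subset containing its support.

**Definition 5.2.** A tuple $\bar u\in D^N$ *survives* a set $W\subseteq D$, for $A$ at $\bar x$, if $A$ has a witness at $\bar x|(\bar u\cup W)$ whose support is an initial segment of $\bar u$.

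By (H), a tuple which survives $W$ survives all its subsets.

For tuples of fixed lengths, "$\bar u$ survives $\bar w$" is expressed by a computable matrix in $\bar x,\bar u,\bar w$. To see this, distinguish cases according to the equalities among the points. In each case there are finitely many choices for the points and lists of a witness. Its tables are tuples of base elements of known length, which can be quantified inside a base formula.

**Lemma 5.3.** *There is an absolute constant $K$ such that the following holds. Let $A$ be certified of length $c$, and let $N\ge N_A:=Kc^5$. If $A(\bar x)$ holds in $M[D]$, then there is a random tuple $\bar u\in D^N$ which survives each fixed $W$ with $|W|\le2N$ with probability greater than $9/10$.*

*Proof.* Fix a witness and put $m=\lfloor N/(9c)\rfloor$. Keep $\bar y$ and the lists of length at most $8m$. Replace each longer list by $m$ of its entries, drawn uniformly and independently. The resulting sequence of points has length at most $c+8mc\le N$. Pad it with its first point to obtain $\bar u$. After restriction to $\bar u\cup W$, only the new lists can be invalid.

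A tuple $\bar v$ over $\bar u\cup W$ is described by naming, for each coordinate, a position in $\bar u$ or an element of $W$. There are at most $(3N)^c$ descriptions for each quorum property. Fix a new list and a description. Condition on the values of the at most $c$ sampled entries to which the description refers.

Now $\bar v$ is fixed, and at least $m-c$ entries of the list remain independent and uniform. The original list had length $n>8m$, so each of them satisfies the matrix with probability at least
$$t(n)/n\ \ge\ \tfrac15\big(1-\tfrac12m^{-1/3}\big).$$
For large $K$, the expected number of successes among them is at least
$$t(m)+m^{2/3}/10-c\ \ge\ t(m)+m^{2/3}/20 .$$
By Hoeffding's inequality, fewer than $t(m)$ succeed with probability at most $e^{-m^{1/3}/200}$. The total probability of failure is therefore at most $c\,(3N)^c e^{-m^{1/3}/200}$. Since $c\le N^{1/5}$, the quantity $m^{1/3}$ is at least of order $N^{4/15}$, and the bound is below $1/10$ for large $K$. ∎

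**Corollary 5.4.** *A satisfiable certified formula $A$ has a model with at most $N_A$ points. Satisfiability of certified formulae is decidable.*

*Proof.* Take $N=N_A$ and $W=\emptyset$. Then $A$ is satisfiable if and only if the matrix "$\bar u$ survives $\emptyset$" is. After a case distinction on equalities between points, this is a question about $M$. ∎

### 5.3 Separation

For $N\ge N_A$, with $\bar u$ of length $N$ and $\bar w$ of length $2N$, define the quorum property
$$\mathsf{Ref}_A(\bar x)\ :=\ \mathsf Q\bar w\,\forall\bar u\,(\bar u\text{ does not survive }\bar w).$$
When two formulae are treated together, we use the larger of their two bounds as $N$ for both.

**Lemma 5.5.**

1. *$\mathsf{Ref}_A\wedge A$ is unsatisfiable.*
2. *If $\mathsf{Ref}_A(\bar x)$ is false, there is a random $\bar u\in D^N$ which survives each fixed $W$ with $|W|\le2N$ with probability greater than $4/5$.*

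*Proof.* (1) Given a valid list, every $\bar u$ fails against at least a tenth of its entries. If $A$ held, the random tuple of Lemma 5.3 would fail against each entry with probability below $1/10$. Averaging gives a contradiction.

(2) Suppose there is no such random tuple. By the minimax theorem, some distribution on $D^{2N}$ makes every $\bar u$ fail with probability at least $1/5$. The game is finite with payoffs $0$ and $1$, so the distribution can be chosen rational. Written as a list with repetitions, of length at least $8$, it proves $\mathsf{Ref}_A(\bar x)$. ∎

A certified formula $T(\bar x;\bar z)$ is *total* if $\forall\bar x\exists\bar z\,T$ holds in every $M[D]$. We call $\bar z$ its *outputs*. Total formulae can be composed: if $T_1(\bar x;\bar z)$ and $T_2(\bar x\bar z;\bar z')$ are total, then $T_1\wedge T_2$ is total with outputs $\bar z\bar z'$.

**Proposition 5.6.** *If $A(\bar x)$ and $B(\bar x)$ are certified and jointly unsatisfiable, then*
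$$\mathsf{Sep}_{A,B}(\bar x;z)\ :=\ (z=0\wedge\mathsf{Ref}_A)\vee(z=1\wedge\mathsf{Ref}_B)$$
*is total.*

*Proof.* If both refutations fail at $\bar x$, take independent random tuples $\bar u$ for $A$ and $\bar v$ for $B$ from Lemma 5.5(2). With probability greater than $3/5$ each survives the other. Then $\bar x|(\bar u\cup\bar v)$ satisfies both $A$ and $B$. ∎

### 5.4 Shared values

The new symbols will themselves occur in later interpolation problems. If $A$ contains $h(a)$ and $B$ contains $h(b)$, then the congruence axiom for $h$ mixes the two sides. As in [18, 21], we separate it by a shared term. Here $a$ and $b$ may be tables, and there may be several possible coincidences. We construct the shared values in three steps.

A *solution* of $A(\bar x,\bar y)$ at $\bar x$ is a value of $\bar y$ which satisfies it. Hypotheses about solutions refer to all $D$ and all $\bar x$.

**Lemma 5.7.** *Let $A(\bar x,\bar y)$ be certified, where $\bar y$ consists of tables of one arity $k\ge0$. Let $\sim$ be an equivalence relation defined by a base formula. Assume that any two solutions $\bar y,\bar y'$ at the same $\bar x$ satisfy $\bar y[\bar p]\sim\bar y'[\bar p]$ for all $\bar p\in D^k$. Then one can compute a total $T(\bar x;\bar z)$ with*
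$$T\wedge A\ \models\ \forall\bar p\ \ \bar y[\bar p]\sim\bar z[\bar p].$$

*Proof.* Put
$$A_1(\bar x)=\exists\bar y\,A,\qquad A_2(\bar x,\bar z)=\exists\bar y\,\exists\bar p\,(A\wedge\bar y[\bar p]\not\sim\bar z[\bar p]),$$
and $T=\mathsf{Ref}_{A_1}\vee\mathsf{Ref}_{A_2}$. The entailment follows from Lemma 5.5(1).

For totality, fix $\bar x$ at which $\mathsf{Ref}_{A_1}$ fails, and let $\bar u$ be the random tuple of Lemma 5.5(2). Let $f(\bar u,\bar p)$ be the class of $\bar y[\bar p]$ for a solution $\bar y$ at $\bar x|(\bar u\cup\bar p)$, or a fixed class if there is no solution. We have:

> $(*)$ If $\bar u$ survives $W\supseteq\bar p$, then every solution $\bar y$ at $\bar x|(\bar u\cup W)$ satisfies $\bar y[\bar p]\in f(\bar u,\bar p)$.

This holds by (H) for the solution in the surviving witness, and hence by assumption for all solutions.

Fix $\bar p$ and take an independent copy $\bar u'$ of $\bar u$. With probability greater than $3/5$, the tuple $\bar u$ survives $\bar u'\cup\bar p$ and $\bar u'$ survives $\bar u\cup\bar p$. In that event $f(\bar u,\bar p)=f(\bar u',\bar p)$ by $(*)$. The probability that two independent copies agree is at most the probability of the most likely value. So $f(\bar u,\bar p)$ equals one particular class with probability greater than $3/5$. Choose $\bar z[\bar p]$ in this class.

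Suppose that $\mathsf{Ref}_{A_2}(\bar x,\bar z)$ fails. Let $\bar v$ be the corresponding random tuple, independent of $\bar u$. Let $\bar p$ consist of the entries of $\bar v$ at the positions which supports reserve for the variables $\bar p$. Consider the events:

* $\bar z[\bar p]\in f(\bar u,\bar p)$;
* $\bar u$ survives $\bar v$ for $A_1$;
* $\bar v$ survives $\bar u$ for $A_2$.

They fail with probabilities below $2/5$, $1/5$ and $1/5$, so they can all hold together. The third gives a solution at $\bar x|(\bar u\cup\bar v)$ with $\bar y[\bar p]\not\sim\bar z[\bar p]$. By $(*)$, this contradicts the first two. ∎

**Lemma 5.8.** *If a certified formula $A(\bar x,y)$ always has at most $n$ solutions, then one can compute a total $T(\bar x;Z)$, where $Z$ is a finite list of variables, with $T\wedge A\models y\in Z$.*

*Proof.* We may assume that $y$ is a table. A point can be replaced by the characteristic table $z$ of its singleton, and recovered as the output $p$ of the total formula $z[p]=1\vee\forall v\,z[v]=0$.

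We use induction on $n$, the case $n=0$ being trivial. First output a linear order $\prec$ on $D$. Being a linear order is a universal property, and we add it as a conjunct to the formulae below.

Given distinct tables $y_1,\dots,y_n$, take for each pair of them the lexicographically first position at which they differ. Sort these positions, keeping repetitions. The *tag* of $y_i$ is the tuple of its entries at these positions. The tags are distinct, do not depend on the numbering of the tables, and are defined by a certified formula.

The formula "there are $n$ distinct solutions with tags $\bar e_1,\dots,\bar e_n$" determines the tags up to permutation, given $\bar x$ and $\prec$. By Lemma 5.7 with $k=0$, we can output tuples $\bar e_1',\dots,\bar e_n'$ which are the tags whenever there are $n$ solutions.

The formula "$y$ is one of $n$ distinct solutions and has tag $\bar e$" determines $y$, given $\bar x$, $\prec$ and $\bar e$. Apply Lemma 5.7 to it, with equality as $\sim$, once for each $\bar e_i'$.

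Composing, and quantifying the auxiliary outputs existentially, we get a total $T_1(\bar x;z_1,\dots,z_n)$ which lists all solutions whenever there are $n$ of them. Hence $T_1\wedge A\wedge\bigwedge_i y\ne z_i$ always has at most $n-1$ solutions $y$. Apply the induction hypothesis, compose, and join the two lists. ∎

Two solutions of $A(\bar x,\bar y_1,\dots,\bar y_k)$ are *disjoint* if, for every $j$, they give different values to the tuple $\bar y_j$.

**Proposition 5.9.** *Let $k\ge1$ and $m\ge2$. If a certified formula $A(\bar x,\bar y_1,\dots,\bar y_k)$ never has $m$ pairwise disjoint solutions, then one can compute a total $T(\bar x;Z_1,\dots,Z_k)$, where each $Z_j$ is a finite list of tuples, with*
$$T\wedge A\ \models\ \bigvee_j\bar y_j\in Z_j .$$

*Proof.* We use induction on $k$. For $J\subsetneq\{1,\dots,k\}$, a *$J$-sunflower* is a family of $km$ solutions which agree on each $\bar y_j$ with $j\in J$, and differ pairwise on each other $\bar y_j$. Its *core* is the common part. By assumption there is no $\emptyset$-sunflower.

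For $J\ne\emptyset$, the cores are the solutions of a certified formula, and no $m$ of them are pairwise disjoint. Otherwise we could successively pick one solution from each of their sunflowers, disjoint from those already picked: the earlier choices exclude at most $k(m-1)$ of its $km$ members.

Apply the induction hypothesis for each nonempty $J$ and join the lists. This gives a total $T_1(\bar x;Z_1,\dots,Z_k)$ such that every core has a component $\bar y_j$ in $Z_j$. The solutions of
$$T_1\wedge A\wedge\bigwedge_j\bar y_j\notin Z_j$$
thus contain no sunflower.

The sunflower lemma [8] states that among more than $k!\,(km-1)^k$ sets of size $k$ there are $km$ whose pairwise intersections all coincide. Applied to the sets $\{(j,\bar y_j):j\le k\}$, it bounds the number of these solutions. Use Lemma 5.8 for each variable of $\bar y_1$, with the other solution variables quantified existentially, and add all resulting tuples to $Z_1$. ∎

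## 6 A procedure for interpolation

For a total formula $F(\bar x;\bar z)$, a *choice function* is a tuple $h_F$ of new function symbols with the axiom $\forall\bar x\,F(\bar x;h_F(\bar x))$. We introduce one for each formula produced by Propositions 5.6 and 5.9. Their hypotheses are decidable by Corollary 5.4, so these formulae can be enumerated. We also admit free function symbols, as choice functions for the formula *true*.

Let $\mathcal U^+(M)$ be the class of all expansions of the structures $M[D]$ which satisfy these axioms.

**Theorem 6.1.** *For every base structure $M$ with a decidable theory, $\mathcal U^+(M)$ is a repair of $\mathcal U(M)$. Interpolants can be computed, and contain only those free function symbols which occur on both sides.*

A *definition* is an equation $h_F(\bar s)=\bar t$, where $\bar s,\bar t$ are tuples of variables. For a finite set $\Delta$ of definitions, let $\Delta^0$ be the conjunction of the formulae $F(\bar s;\bar t)$ and of the congruence instances $\bar s=\bar s'\to\bar t=\bar t'$ for definitions with the same symbol. This is a certified formula. Since every $F$ is total:

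> **(E)** Values in $M[D]$ satisfy $\Delta^0$ if and only if they satisfy $\Delta$ in some expansion belonging to $\mathcal U^+(M)$.

**Procedure.**

*Given:* certified formulae $A_0,B_0$ and finite sets of definitions $\Delta_A,\Delta_B,\Delta$, jointly unsatisfiable. The variables of $A_0,\Delta_A$ are among $\bar x,\bar y$, those of $B_0,\Delta_B$ among $\bar x,\bar z$, and those of $\Delta$ among $\bar x$.

*Task:* find a ground $I(\bar x)$ with $A_0\wedge\Delta_A\wedge\Delta\models I$ and $I\wedge B_0\wedge\Delta_B\wedge\Delta\models\bot$.

**Step 1: Remove the function symbols.** Put $A^*=A_0\wedge(\Delta_A\cup\Delta)^0$ and $B^*=B_0\wedge(\Delta_B\cup\Delta)^0$. Let $h_j(\bar s_j)=\bar t_j$, for $1\le j\le k$, be the definitions in $\Delta_A$ whose symbol occurs in $\Delta_B$. Put $m=k|\Delta_B|+1$.

**Step 2: Separate.** Let $A'(\bar x)$ state that $A^*$ has $m$ solutions which differ pairwise on each of $\bar s_1,\dots,\bar s_k$. Let $B'(\bar x)=\exists\bar z\,B^*$, and let $h$ be the choice function for $\mathsf{Sep}_{A',B'}$. If $k=0$, return $h(\bar x)=1$.

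**Step 3: Find shared terms.** Apply Proposition 5.9 to
$$\mathsf{Ref}_{A'}(\bar x)\wedge\exists\bar y\,\Big(A^*\wedge\bigwedge_j\bar y_j=\bar s_j\Big),$$
where the $\bar y_j$ are new variables and $\mathsf{Ref}_{A'}$ is the formula used in Step 2. The resulting choice function gives lists $Z_1,\dots,Z_k$ of tuples of terms in $\bar x$.

**Step 4: Share one definition and recurse.** For each $j$, form a new problem with new shared variables $\bar p,\bar q$. Delete the $j$-th definition from $\Delta_A$, add $h_j(\bar p)=\bar q$ to $\Delta$, and conjoin $\bar s_j=\bar p\wedge\bar t_j=\bar q$ to $A_0$. Let $I_j(\bar x,\bar p,\bar q)$ be its answer. Return
$$I\ :=\ h(\bar x)=1\ \vee\ \bigvee_{j=1}^k\ \bigvee_{\bar r\in Z_j}I_j(\bar x,\bar r,h_j(\bar r)).$$

*Proof of Theorem 6.1.* Every $M[D]$ has an expansion, which gives conditions 1 and 2 of Definition 3.1. By naming subterms, every ground formula takes the form $G_0\wedge\Delta$ with $G_0$ certified. By (E), it is satisfiable if and only if $G_0\wedge\Delta^0$ is. Corollary 5.4 gives condition 3.

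For condition 4, flatten $A$ and $B$ in this way, with disjoint new variables, and run the procedure with $\Delta=\emptyset$. We argue by induction on $k$.

We first check that the steps are legitimate. Suppose that $A'$ and $B'$ hold at some $\bar x$. Fix the $m$ solutions of $A^*$ and a solution of $B^*$. For each $j$ and each definition in $\Delta_B$, at most one of the $m$ solutions makes $\bar s_j$ equal to the argument of that definition. So some solution has no such coincidence, and all mixed congruence instances hold for it. By (E), the given problem is satisfiable, a contradiction. Hence Proposition 5.6 applies in Step 2.

By Lemma 5.5(1), the formula in Step 3 never has $m$ pairwise disjoint solutions. Each problem in Step 4 entails the given one, so it is unsatisfiable, and its parameter is $k-1$.

Now let $A_0\wedge\Delta_A\wedge\Delta$ hold in a model. Then $A^*$ holds. If $h(\bar x)=1$, then $I$ is true. Otherwise $\mathsf{Ref}_{A'}$ holds. For $k=0$ this is impossible, because then $A'=\exists\bar y\,A^*$. For $k\ge1$, Step 3 gives $\bar s_j=\bar r$ for some $j$ and some $\bar r\in Z_j$. With $\bar p=\bar r$ and $\bar q=h_j(\bar r)$, the $A$-side of the $j$-th problem holds. So $I_j(\bar x,\bar r,h_j(\bar r))$ is true, and with it $I$.

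Finally let $B_0\wedge\Delta_B\wedge\Delta$ hold. Then $B'$ holds, so $h(\bar x)=0$ by Lemma 5.5(1). For all $j$ and $\bar r$, the values $\bar p=\bar r$ and $\bar q=h_j(\bar r)$ satisfy the $B$-side of the $j$-th problem. So every disjunct of $I$ is false.

Free function symbols enter $I$ only as symbols $h_j$, and these occur on both sides. ∎

## 7 Applications

### 7.1 Effectively propositional logic

**Corollary 7.1.** *EPR has a repair. If the length of a ground formula includes the axioms of its choice functions, then satisfiable formulae have models with polynomially many points, and satisfiability is NExpTime-complete.*

*Proof.* Take $M=\{0,1\}$ in Theorem 6.1. The formula $G_0\wedge\Delta^0$ has polynomial length. By Lemma 5.3, if it is satisfiable then it has a witness with polynomial domain and support. This can be guessed and checked in exponential time. EPR itself is NExpTime-hard [13]. ∎

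### 7.2 Local extensions with partial models

Let a finite set $\mathcal K$ of flat clauses define a local extension $\mathcal T_1$ of $M$. For each extension symbol $f$, take unary table constants $\bar a_f,b_f$, which list the graph of a finite partial function.

Functionality and weak satisfaction of $\mathcal K$ form a universal property $P_{\mathcal K}$, with one quantified point for each extension term of a clause. Given a ground formula $G$, flatten it and replace each definition $f(\bar s)=t$ by $\bar a_f[p]=\bar s\wedge b_f[p]=t$, with a new point constant $p$. Let $G^\flat$ be the conjunction of the result with $P_{\mathcal K}$.

**Corollary 7.2.** *Ground formulae $A,B$ are inconsistent in $\mathcal T_1$ if and only if $A^\flat,B^\flat$ are inconsistent in $\mathcal U^+(M)$. In that case one can compute a ground interpolant of $A^\flat,B^\flat$ over the tables $\bar a_f,b_f$ and the constants shared by $A$ and $B$.*

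*Proof.* A total model of $A\wedge B$ gives tables by restricting its functions to suitable finite sets. Tables give a weak partial model, so locality applies. The last claim is Theorem 6.1. ∎

Neither convexity nor $P$-interpolation is needed. The interpolant, however, speaks about finite partial functions. By Theorem 4.3, one cannot always pass to total ones.

### 7.3 Local extensions with total models

For the usual numerical examples one can. Let $\mathcal T_1$ be a class of expansions of $M$ by a function $f$ with values in a linearly ordered sort.

**Theorem 7.3.** *Suppose there is a family of functions $g(\bar e;\cdot)$, definable in $M$, such that:*

1. *every pointwise maximum of a finite nonempty subfamily is a model of $\mathcal T_1$;*
2. *on each finite set, every model of $\mathcal T_1$ agrees with such a maximum.*

*Then $\mathcal T_1$ has a repair.*

*Proof.* Expand the models of $\mathcal U^+(M)$ in all ways by unary table constants $\bar a$, and define $f(\bar x)=\max_{p\in D}g(\bar a[p];\bar x)$. The two hypotheses give conditions 1 and 2 of Definition 3.1. After flattening, replace each definition $f(\bar s)=t$ by
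$$g(\bar a[p];\bar s)=t\ \wedge\ \forall v\ g(\bar a[v];\bar s)\le t,$$
with a new point constant $p$. Conditions 3 and 4 now follow from Theorem 6.1. ∎

**Example 7.4.** Theorem 7.3 applies to the following functions, in any number of arguments.

* *Monotone functions* over the integers, rationals or reals. Let $g(\bar u,v,e;\bar x)$ be $\max(v,e)$ if $\bar u\le\bar x$, and $e$ otherwise. To match $f$ on a finite set $X$, use $\bar u\in X$, $v=f(\bar u)$ and $e=\min f(X)$.
* *Real $\lambda$-Lipschitz functions*, for rational $\lambda$ and a definable norm. Use $v-\lambda\|\bar x-\bar u\|$, with $\bar u\in X$ and $v=f(\bar u)$.
* *Convex functions* over the field of reals. Use the affine functions, taking a supporting one at each point of $X$.

Several functions can be treated at once, each with its own tables. This covers the example of Section 2.2.

## 8 Conclusions

Decidability, Boolean closure and interpolation can be achieved together for EPR over any decidable base structure, although no first-order fragment achieves them. The same is possible for the standard numerical local extensions, but not for all local extensions.

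Several ingredients have earlier sources. Sparse strategies are due to Althöfer [2] and to Lipton and Young [14]. Alon et al. [1] combined minimax with sampling to obtain small dominating sets under a bound on the VC dimension. No such bound is available here, and the length-dependent threshold takes its place. The recursion in Section 6 adapts the separation of mixed instances in [18], and resembles the decision tree argument of Blum and Impagliazzo [3].

The repair has infinitely many symbols. Like $\mathsf{diff}$, they are constrained by their axioms without being determined by them. The axioms generated by the procedure can be very long, and we make no claim of practical efficiency. We leave open whether EPR has a decidable extension with interpolation in which every formula has a fixed meaning, invariant under isomorphism.

## Appendix A. Proof of Theorem 4.3

Let $X,Y\subseteq\mathbb N$ be disjoint, recursively enumerable and recursively inseparable. Every recursively enumerable set is Diophantine [15]. So there is an integer polynomial $P$ such that $e\in X$ if and only if $P(e,p)=0$ for some tuple $p$ of natural numbers.

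Write $1-P^2=P^+-P^-$, where $P^+,P^-$ have nonnegative coefficients and positive constant terms. Then $P=0$ if and only if $P^+>P^-$. A monomial counts the integer points of a box. Taking disjoint unions of boxes, we obtain Presburger definable families of finite nonempty sets of tuples $U(e,p),V(e,p)$ with
$$e\in X\iff\exists p\ \ |U(e,p)|>|V(e,p)|.$$
In the same way we obtain $U'(e,q),V'(e,q)$ for $Y$. Pad the tuples in these four families to a common length.

**The extension.** A *pigeon* is a tuple $x=(e,p,u)$ with $u\in U(e,p)$. A *cell* of $x$ is a tuple $y=(q,u')$ with $u'\in U'(e,q)$. The extension has one function $g$. Its value $g(x,y)$ is constrained only when $x$ is a pigeon and $y$ is a cell of $x$:

* **(K1)** $g(x,y)$ is either $(0,v')$ with $v'\in V'(e,q)$, or $(1,v)$ with $v\in V(e,p)$. In the second case we say that $x$ *occupies* $v$.
* **(K2)** For fixed $x$ and $q$, distinct cells do not receive the same value $(0,v')$.
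* **(K3)** A pigeon occupies at most one $v$. Distinct pigeons with the same $(e,p)$ do not occupy the same $v$.

These conditions are expressed by finitely many flat clauses. Each has at most two $g$-terms, whose arguments can be taken to be distinct variables.

**Locality.** We extend a finite weak partial model separately for each $e$.

If $e\notin Y$, then $|U'(e,q)|\le|V'(e,q)|$ for all $q$. For each $x$ and $q$, fill the undefined cells with distinct unused values $(0,v')$.

If $e\in Y$, then $e\notin X$, so $|U(e,p)|\le|V(e,p)|$ for all $p$. For each $p$, extend the partial injection given by occupation to all pigeons. Fill the undefined cells of each pigeon with its value $(1,v)$.

Unconstrained values are chosen arbitrarily. The result is a total model, so the extension is local.

**Undecidability.** Order tuples lexicographically. With shared constants $x,v$, let $A$ state that $x$ occupies some $v_1\le v$, and let $B$ state that $x$ occupies some $v_2>v$. The cells and $v_1,v_2$ are local constants. By (K3), $A\wedge B$ is inconsistent. Suppose that $I(x,v)$ is a ground interpolant in $\mathcal T'$.

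Say that a pigeon $x=(e,p,u)$ *selects* $v\in V(e,p)$ if both of the following hold:

* $I(x,v)$ holds, or $v$ is the greatest element of $V(e,p)$;
* $v$ is the least element of $V(e,p)$, or $\neg I(x,v^-)$ holds for its predecessor $v^-$.

Every pigeon selects some $v$, namely the least one satisfying the first condition. A pigeon which occupies $v_0$ selects only $v_0$, since in this case $I(x,v)$ is equivalent to $v_0\le v$.

Let $G_e$ be the ground formula, with additional constants, stating that two distinct pigeons with first component $e$ and the same $p$ select the same $v$. It is computable from $e$.

If $e\in X$, then for some $p$ there are more pigeons than elements of $V(e,p)$. So $G_e$ is satisfiable in every model of $\mathcal T'$.

If $e\in Y$, then $|U'(e,q)|>|V'(e,q)|$ for some $q$. By (K1) and (K2), every pigeon with first component $e$ occupies some $v$. By (K3), $G_e$ is unsatisfiable.

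A decision procedure for ground satisfiability in $\mathcal T'$ would therefore separate $X$ from $Y$. ∎
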